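\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

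\title{Euler products on the Orlik-Solomon algebra and the twisted
cohomology ring of a complex arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga recovered the minimal complex of a rank one local system
from the Aomoto complex for complexified real arrangements.
We do this for all complex arrangements. The differential is the Aomoto
differential followed by a finite Euler product of operators on the
Orlik-Solomon algebra. The formula covers every rank one local system
and every flat logarithmic connection with constant residues. It comes with
closed formulas for representing differential forms and for cup products.
In particular it gives the cohomology ring of the Milnor fiber,
together with its monodromy.

\noindent
{\bf MSC-class}: 32S22 (Primary) 14F40, 32S55, 55N25 (Secondary)
\end{abstract}

\section{Introduction}

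Let $\scA=\{H_1,\dots,H_n\}$ be a nonempty arrangement of hyperplanes in the
complex projective space $\bP^\ell$, with defining linear forms
$\alpha_1,\dots,\alpha_n$ and complement $\sfM$. Affine arrangements are
included by adding the hyperplane at infinity. The forms
$e_i=d\alpha_i/\alpha_i$ generate the Orlik-Solomon algebra $A^\bullet$ of
the cone over $\scA$. It has a derivation $\partial$ with $\partial e_i=1$,
and $\bar A^\bullet=\ker\partial$ is the cohomology ring of $\sfM$.

Let $\scL_\lambda$ be the rank one local system with monodromy
$\exp(2\pi\ii\lambda_i)$ around $H_i$, and put $\omega=\sum\lambda_ie_i$.
If $\sum\lambda_i=0$ and the weights are non-resonant, the Aomoto complex
$(\bar A^\bullet,\omega\wedge)$ computes $H^\bullet(\sfM,\scL_\lambda)$
\cite{esv,stv}. For some local systems no choice of weights does so
\cite{suc}. Cohen \cite{coh} showed that the cohomology is always computed
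by a \emph{minimal complex}, whose terms have dimensions $b_p(\sfM)$.
Cohen and Orlik \cite{coh-orl} identified its linear part with the Aomoto
complex. Their construction uses stratified Morse theory and does not give
the differential in closed form.

Yoshinaga \cite{yos-ch} asked whether the Aomoto complex can recover
local system cohomology. Building on \cite{yos-lef}, he gave an answer for
complexified real arrangements. In a basis of $\bar A^\bullet$ indexed by
chambers, each entry of $\omega\wedge$ is an integer times a sum
$\sum_{i\in I}\lambda_i$. Replacing this sum by
$\sinh(\pi\ii\sum_{i\in I}\lambda_i)$ yields the minimal complex.
The method needs chambers, and the complex case is raised as a problem in
\cite[\S5.4]{yos-q}. For complex arrangements, Bath \cite{bath} reduced the
cohomology of every rank one local system to finite-dimensional linear
algebra. His complex consists of graded pieces of modules of logarithmic
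forms and is not minimal in general. M.~Saito \cite{sai} extended the range
of the Aomoto complex for certain line arrangements.

In this paper we dispense with the real structure. Instead of requiring
$\sum\lambda_i=0$, choose the weights with
$0\le\operatorname{Re}\lambda_i<1$. Then $N=\sum\lambda_i$ is an integer with
$0\le N<n$. Fix a generic flag. An edge $X$ of codimension $q$ meets the
$q$-dimensional member of the flag in one point. Let $t_X$ be the last affine
coordinate of this point, and let $T$ multiply the summand $A_X\subset A^q$
by $t_X$. We prove that
\begin{equation}\label{eq:intro}
\Delta=\Bigl(1-\frac{\omega\partial}{N}\Bigr)T\,
\Bigl(1-\frac{\omega\partial}{N-1}\Bigr)T\cdots
\Bigl(1-\frac{\omega\partial}{1}\Bigr)T\;\omega
\end{equation}
is a differential on $\bar A^\bullet$, and that $(\bar A^\bullet,\Delta)$
is the minimal complex of $\scL_\lambda$. For $N=0$ it is the Aomoto complex.
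For two points on a line it is a partial product of Euler's product for
the sine (Example \ref{ex:sine}).

The result goes beyond the cohomology groups in two ways. First, we embed
$(\bar A^\bullet,\Delta)$ explicitly in the twisted de Rham complex.
Second, we deform the multiplication of $\bar A^\bullet$ to an explicit
product which induces the cup product of twisted cohomology classes.
Both statements, and (\ref{eq:intro}) itself, hold for matrix-valued weights.
As an application we obtain the cohomology ring of the Milnor fiber of any
complex arrangement.

The numbers $t_X$ are ratios of minors of the defining equations. They are not
data of the intersection lattice, so we make no claim about combinatorial
determination. Also, (\ref{eq:intro}) is a formula over $\bC$. Unlike the
chamber complex, it does not record the integral structure.

Several ingredients of the proof have earlier sources. We use the logarithmic
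method of \cite{esv,stv}, twisted by $\scO(N)$ as in \cite{sai}.
Gauss-Manin connections with constant residues and contiguity relations are
classical \cite{aom-kit,sch-var}. For discriminantal arrangements, Feigin,
Schechtman and Varchenko \cite{fsv} found that resonance at infinity gives
relations involving powers of an operator built from the positions of the
marked points. The product (\ref{eq:intro}) is of a similar nature.

In \S\ref{sec:pre} we fix notation and state the results that we quote.
In \S\ref{sec:alg} we construct the differential forms and prove that
$\Delta^2=0$. The main theorem and its corollaries are in \S\ref{sec:main}.
The appendix, \S\ref{sec:app}, computes the relative cohomology groups used in
the proof.

\section{Preliminary}\label{sec:pre}

\subsection{Basic constructions}

We view the $H_i$ also as linear hyperplanes in $\bC^{\ell+1}$.
An \emph{edge} is an intersection of some of them, and $L^q$ is the set of
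edges of codimension $q$. An edge is \emph{dense} if the hyperplanes containing
it form a nonempty indecomposable arrangement. For $X\in L^q$, let
$A_X\subset A^q$ be spanned by the products $e_{i_1}\cdots e_{i_q}$ with
$H_{i_1}\cap\dots\cap H_{i_q}=X$. We have Brieskorn's decomposition
$A^q=\bigoplus_{X\in L^q}A_X$, with projections $P_X$.

The derivation $\partial$ is contraction with the Euler vector field.
Since $\partial^2=0$ and $\partial(e_1\xi)+e_1\partial\xi=\xi$, we have
$\bar A=\ker\partial=\partial A$. This is the algebra of forms on $\sfM$
generated by the $e_i-e_j$.

\begin{definition}
Let $V$ be a finite-dimensional complex vector space and $N\ge0$ an integer.
\emph{Weights of level $N$} are endomorphisms
$\lambda=(\lambda_1,\dots,\lambda_n)$ of $V$ such that
$\omega=\sum e_i\otimes\lambda_i$ satisfies $\omega\wedge\omega=0$ and
$\sum\lambda_i=N\cdot\mathrm{id}$. They are \emph{non-resonant} if, for every
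dense edge $X$, no eigenvalue of $\lambda_X=\sum_{H_i\supset X}\lambda_i$ is a
negative integer.
\end{definition}

Put $\nabla=d-\omega$. It acts on $\Omega^\bullet_\sfM(N)\otimes V$, the sheaf
of $V$-valued forms on the cone over $\sfM$ that are homogeneous of degree $N$
and are killed by contraction with the Euler field. The flat sections form a
local system $\scL_\lambda$ on $\sfM$. In rank one it is spanned by
$\prod\alpha_i^{\lambda_i}$, in agreement with the introduction.

\begin{remark}\label{rem:range}
Non-resonance puts no restriction on the local system. In rank one we may
always take $0\le\operatorname{Re}\lambda_i<1$, and any sum of such weights is
non-resonant. In any rank, adding $\mathrm{id}$ to $\lambda_i$ raises the level
by one, and multiplication by $\alpha_i$ identifies the old local system with
the new one. So any weights become non-resonant after a large integer is added
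to each of them. This applies in particular to weights of level $0$, that is,
to every connection that has an Aomoto complex.
\end{remark}

We write $\omega$ also for left multiplication by $\omega$ on $A\otimes V$, and
we set
$$
K^p=K^p_\lambda=\bar A^p\otimes V,\qquad B=\omega\partial .
$$
The assumptions on $\lambda$ give $\partial\omega+\omega\partial=N$, hence
$B^2=NB$. It follows that
\begin{equation}\label{eq:inverse}
\Bigl(1-\frac Bk\Bigr)\Bigl(1-\frac B{N-k}\Bigr)=1\qquad(0<k<N).
\end{equation}
For $N\ge1$, the operator $1-B/N=\partial\omega/N$ is the projection of
$A^p\otimes V$ onto $K^p$ along $\omega(A^{p-1}\otimes V)$.

\subsection{Classical results}

Sheaves are taken in the analytic topology.

\begin{theorem}\label{thm:classic}
Let $U$ be the complement of an affine arrangement, and let $R^\bullet$ be the
algebra generated by the logarithmic differentials of its equations.
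Let $Z$ be a smooth projective compactification of $U$ whose boundary $D$ has
normal crossings.
\begin{itemize}
\item[\rm(i)] {\rm(Brieskorn, Orlik-Solomon; see \cite{orl-ter}.)}
$R^\bullet$ is the Orlik-Solomon algebra of the intersection poset, and
$R^\bullet\cong H^\bullet(U,\bC)$.
\item[\rm(ii)] {\rm(\cite{del-hod,esv}.)}
$H^0(Z,\Omega^q_Z(\log D))=R^q$, and $H^j(Z,\Omega^q_Z(\log D))=0$ for $j>0$.
\item[\rm(iii)] {\rm(\cite[II.3 and II.6.10]{del-eq}.)}
Let $(\scE,\nabla)$ be a flat logarithmic connection on $(Z,D)$, none of whose
residues has a positive integer eigenvalue. Then restriction is an isomorphism
$\bH^\bullet(Z,\Omega^\bullet_Z(\log D)\otimes\scE)\cong
H^\bullet(U,\ker\nabla)$.
\end{itemize}
\end{theorem}

For $\sfM$ we use the compactification $Z\to\bP^\ell$ obtained by blowing up the
dense edges in order of increasing dimension \cite{dec-pro,stv}. Its boundary
$D$ has simple normal crossings, and the components of $D$ correspond to the
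nonzero dense edges. The connection $\nabla$ is logarithmic on the pullback of
$\scO(N)\otimes V$. Its residue along the component belonging to $X$ is
$-\lambda_X$.

\subsection{Generic flags and diagonal operators}\label{sec:flag}

Fix coordinates $x_0,\dots,x_\ell$ on $\bC^{\ell+1}$ that are \emph{generic} in
the following sense: for each $X\in L^q$, the functions $x_q,\dots,x_\ell$
restrict to a coordinate system on $X$. They define a flag
$$
\scF^p=\{x_{p+1}=\dots=x_\ell=0\}\subset\bP^\ell\qquad(0\le p\le\ell)
$$
transversal to all edges. Put $\sfM^p=\sfM\cap\scF^p$ and
$\sfM^{-1}=\emptyset$.

For $X\in L^q$ with $q\le\ell$, let $v_X$ be the vector of $X$ with $x_q=1$ and
$x_{q+1}=\dots=x_\ell=0$. For a linear form $h$, define an operator $T_h$ on
$A^q\otimes V$ by
$$
T_h\,\xi=h(v_X)\,\xi\qquad(\xi\in A_X\otimes V).
$$
For $q\ge1$ put $t_X=x_{q-1}(v_X)$ and $T=T_{x_{q-1}}$. By Cramer's rule,
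$t_X$ is, up to sign, a ratio of two $q\times q$ minors of the coefficient
matrix of the $\alpha_i$.

For $X\in L^{p+1}$, let $\tau_X(x_{p+1},\dots,x_\ell)$ be the linear form such
that $x_p=\tau_X$ on $X$. Let $\bT$ be multiplication by $\tau_X$ on
$A_X\otimes V$. This is an operator on $A^{p+1}\otimes V$ with polynomial
entries. For $p<\ell$ its value at $(1,0,\dots,0)$ is $T$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] If $\xi\in A_X$ and the linear form $g$ vanishes on $X$, then
$g\,\xi=dg\wedge\partial\xi$.
\item[\rm(ii)] Let $c=(c_p,\dots,c_\ell)$ satisfy
$c_p\ne\tau_X(c_{p+1},\dots,c_\ell)$ for all $X\in L^{p+1}$. Then restriction of
forms to the affine $p$-space $\{(x_p,\dots,x_\ell)=c\}$ identifies
$A^{\le p}$ with the Orlik-Solomon algebra of the induced arrangement.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $dg\wedge\xi=0$. Contract this with the Euler field.

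(ii) The affine space meets every edge of codimension at most $p$
transversally, and it misses the other edges. So the two algebras have the same
generators, and the same relations in degrees at most $p$.
\end{proof}

The point $c=(1,0,\dots,0)$ satisfies the hypothesis of (ii). In particular,
restriction to $\scF^p$ does not change $A^q$ or $\bar A^q$ for $q\le p$.

\section{An algorithm for twisted differential forms}\label{sec:alg}

In this section the weights are arbitrary, of level $N$.
Let $S=\bC[x_0,\dots,x_\ell]$, and let $S_N$ be its part of degree $N$.
An element of $S_N\otimes K^p$ defines a section of
$\Omega^p_\sfM(N)\otimes V$, which we denote by the same symbol.

\begin{definition}\label{def:delta}
For a linear form $h$, define the \emph{Euler product} on $A^q\otimes V$ by
$$
E_h=\Bigl(1-\frac BN\Bigr)T_h\Bigl(1-\frac B{N-1}\Bigr)T_h\cdots
\Bigl(1-\frac B1\Bigr)T_h ,
$$
with $E_h=1$ if $N=0$. Define $\Delta:K^p\to K^{p+1}$ by
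$\Delta\eta=E_{x_p}(\omega\eta)$ for $p<\ell$, and put $\Delta=0$ on $K^\ell$.
\end{definition}

This is formula (\ref{eq:intro}). The values lie in $K^{p+1}$ because $1-B/N$
projects onto it when $N\ge1$, and because $\partial\omega=-\omega\partial$
when $N=0$.

\begin{definition}\label{def:iota}
For $\eta\in K^p$, put $\eta_0=\eta$ and $u_0=\omega\eta$, and for $k\ge1$ put
\begin{equation}\label{eq:rec}
\eta_k=-\frac1k\,\partial\,\bT u_{k-1},\qquad
u_k=\Bigl(1-\frac Bk\Bigr)\bT u_{k-1}.
\end{equation}
These are homogeneous polynomials of degree $k$ in $x_{p+1},\dots,x_\ell$, with
values in $K^p$ and $A^{p+1}\otimes V$ respectively. Set
$$
\iota(\eta)=\sum_{k=0}^N x_p^{N-k}\eta_k\in S_N\otimes K^p .
$$
\end{definition}

Note that $\iota(\eta)$ restricts to $x_p^N\eta$ on $\scF^p$.

\begin{theorem}\label{thm:iota}
The map $\iota:K^p\to\Gamma(\sfM,\Omega^p_\sfM(N)\otimes V)$ is injective, and
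$$
\nabla\circ\iota=-\iota\circ\Delta .
$$
In particular $\Delta^2=0$.
\end{theorem}

We will identify $\iota(\eta)$ with the polynomial part of a flat section of a
Gauss-Manin connection. Fix $p$, and write $z=x_p$ and
$s=(x_{p+1},\dots,x_\ell)$. On the open set $O$ of points $(z,s)$ with
$z\ne\tau_X(s)$ for all $X\in L^{p+1}$, consider the $\End(K^p)$-valued form
$$
\Theta=\sum_{X\in L^{p+1}}\frac{d(z-\tau_X)}{z-\tau_X}\otimes
\partial P_X\omega .
$$

\begin{lemma}\label{lem:gm}
To a $K^p$-valued holomorphic form $\sum\beta_a\otimes\xi_a$ on an open subset
of $O$, associate the $V$-valued form $\sum\beta_a\wedge\xi_a$ in the variables
$x_0,\dots,x_\ell$. This map is injective and carries $d-\Theta$ to $\nabla$.
Hence the connection $d-\Theta$ is flat.
\end{lemma}

\begin{proof}
Suppose that $\sum_Jdx_J\wedge y_J=0$, where $J$ runs over the subsets of
$\{p,\dots,\ell\}$ of a fixed size and the $y_J$ are $K^p$-valued functions.
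Multiplying by the differentials complementary to $J$ gives
$dx_p\wedge\dots\wedge dx_\ell\wedge y_J=0$. So for each $c$, the form $y_J(c)$
vanishes on the affine space $\{(z,s)=c\}$. By Lemma \ref{lem:basic}(ii),
$y_J(c)=0$. This proves injectivity.

For $\xi\in K^p$, Lemma \ref{lem:basic}(i) with $g=z-\tau_X$ gives
$$
\omega\xi=\sum_XP_X\omega\xi
=\sum_X\frac{d(z-\tau_X)}{z-\tau_X}\wedge\partial P_X\omega\xi .
$$
Since $d\xi=0$, this proves the second assertion. The third follows from the
first two and $\nabla^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iota}]
The point $(1,0)$ lies in $O$, and $\iota(\eta)$ takes the value $\eta$ there.
So $\iota$ is injective by Lemma \ref{lem:gm}.

Let $y$ be the flat section of $d-\Theta$ near $(1,0)$ with $y(1,0)=\eta$.
On $K^p$ we have $\sum_X\partial P_X\omega=\partial\omega=N$, so $y$ is
homogeneous of degree $N$. Put $u=(z-\bT)^{-1}\omega y$, and expand
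$$
y=\sum_{k\ge0}z^{N-k}\eta_k(s),\qquad u=\sum_{k\ge0}z^{N-1-k}u_k(s),
$$
with $\eta_k$ and $u_k$ homogeneous of degree $k$. We first check that these are
the polynomials of Definition \ref{def:iota}. Flatness of $y$ means that
\begin{equation}\label{eq:flat}
dy=\sum_Xd(z-\tau_X)\otimes\partial P_Xu .
\end{equation}
The definition of $u$ and the $dz$-component of (\ref{eq:flat}) give
\begin{equation}\label{eq:two}
u_k=\bT u_{k-1}+\omega\eta_k,\qquad \partial u_k=(N-k)\eta_k ,
\end{equation}
where $u_{-1}=0$. Applying $\partial$ to the first equation gives
$\partial u_k=\partial\bT u_{k-1}+N\eta_k$. Comparing with the second, we get
$k\eta_k=-\partial\bT u_{k-1}$, and (\ref{eq:rec}) follows.

Let $y_+$ and $u_+$ be the parts of $y$ and $u$ that involve nonnegative powers
of $z$. We have just shown that $y_+=\iota(\eta)$. Taking such parts commutes
with $d$, so (\ref{eq:flat}) remains true for $y_+$ and $u_+$. Read it as an
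identity of forms in $x_0,\dots,x_\ell$. Then Lemma \ref{lem:basic}(i) and
(\ref{eq:two}) give
$$
dy_+=(z-\bT)u_+=\sum_{k=0}^Nz^{N-k}(u_k-\bT u_{k-1})-u_N=\omega y_+-u_N .
$$
Thus $\nabla\iota(\eta)=-u_N$. By (\ref{eq:two}) we have $\partial u_N=0$, so
$u_N$ takes values in $K^{p+1}$.

If $p=\ell$, then $K^{p+1}=0$ and we are done. Suppose $p<\ell$. The form $u_N$
is $\nabla$-closed. By Lemma \ref{lem:gm} in degree $p+1$, it is a flat section
of the corresponding connection. By (\ref{eq:rec}), its value at
$s=(1,0,\dots,0)$ is $\Delta\eta$. Being a polynomial, it equals its own
polynomial part, which is $\iota(\Delta\eta)$ by the first half of the proof.
\end{proof}

\begin{example}\label{ex:sine}
Let $\ell=1$, $V=\bC$ and $\alpha_i=x_0-t_ix_1$. Then $w=\iota(1)$ is the
polynomial part of $\prod(x_0-t_ix_1)^{\lambda_i}$, and (\ref{eq:two}) gives
$\Delta(1)=\sum\lambda_i\,w(t_i,1)\,e_i$. Take $n=2$, $(t_1,t_2)=(1,0)$ and
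$\lambda=(m+a,m-a)$ with $m\in\bZ_{\ge0}$, so that $N=2m$. The binomial series
gives $w(0,1)=\binom{m+a}{2m}$. Since $\Delta(1)$ is a multiple of $e_1-e_2$,
$$
\Delta(1)=(-1)^m\binom{2m}{m}^{-1}\,
a\prod_{j=1}^m\Bigl(1-\frac{a^2}{j^2}\Bigr)\,(e_1-e_2).
$$
As $m\to\infty$, the product $a\prod_j(1-a^2/j^2)$ tends to
$\sinh(\pi\ii a)/(\pi\ii)$. Up to a constant, this is the entry of the chamber
complex of \cite{yos-ch}. For the resonant value $a=m+1$, the local system is
trivial but $\Delta\ne0$. So non-resonance is needed in Theorem \ref{thm:main}.
\end{example}

\begin{example}
Let $\ell=2$, $V=\bC$, $N=1$ and $\alpha_i=x_0-a_ix_1-b_ix_2$. Then
$t_{H_i}=a_i$ and $t_{H_i\cap H_j}=(b_i-b_j)/(a_j-a_i)$. We find
$\Delta(1)=(1-B)\sum\lambda_ia_ie_i$ and
$$
T\omega\Delta(1)=T\sum_{i<j}\lambda_i\lambda_j(a_j-a_i)e_ie_j
=\sum_{i<j}\lambda_i\lambda_j(b_i-b_j)e_ie_j=-\omega\sum_j\lambda_jb_je_j .
$$
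This is killed by $1-B$, which confirms $\Delta^2(1)=0$.
\end{example}

\section{Minimal complex via Euler products}\label{sec:main}

\subsection{Main result}

The map $h\mapsto E_h$ is a homogeneous polynomial map of degree $N$. So there is
a unique linear map $\Phi:S_N\otimes K^p\to K^p$ with
$\Phi(h^N\otimes\xi)=E_h\xi$ for all linear forms $h$. Explicitly,
\begin{equation}\label{eq:phi}
\Phi(h_1\cdots h_N\otimes\xi)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}
\Bigl(1-\frac BN\Bigr)T_{h_{\sigma(N)}}\cdots
\Bigl(1-\frac B1\Bigr)T_{h_{\sigma(1)}}\,\xi .
\end{equation}

Let $\lambda$ and $\lambda'$ be weights of levels $N$ and $N'$ on $V$ and $V'$.
Write $\lambda+\lambda'$ for the weights
$\lambda_i\otimes1+1\otimes\lambda_i'$ on $V\otimes V'$. They have level $N+N'$
and define the local system $\scL_\lambda\otimes\scL_{\lambda'}$.
Using the multiplication of $S\otimes\bar A$, put
$$
\eta*\eta'=\Phi\bigl(\iota(\eta)\,\iota(\eta')\bigr)\in K^{p+q}_{\lambda+\lambda'}
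\qquad(\eta\in K^p_\lambda,\ \eta'\in K^q_{\lambda'}).
$$
Here $\Phi$ is formed with the weights $\lambda+\lambda'$. This product is graded
commutative. For $N=N'=0$ it is the product of the Orlik-Solomon algebra.

\begin{theorem}\label{thm:main}
Let $\scA$ be any complex arrangement.

{\rm(a)} If $\lambda$ is non-resonant, then $\iota$ induces isomorphisms
$$
H^p(\bar A^\bullet\otimes V,\Delta)\cong H^p(\sfM,\scL_\lambda)
\qquad\text{for all }p .
$$
Moreover $\eta\mapsto x_p^N\eta$ identifies $K^p$ with
$H^p(\sfM^p,\sfM^{p-1};\scL_\lambda)$, and it identifies $-\Delta$ with the
connecting homomorphism.

{\rm(b)} For all weights $\lambda,\lambda'$ and all $\eta\in K^p_\lambda$,
$\eta'\in K^q_{\lambda'}$,
$$
\Delta(\eta*\eta')=(\Delta\eta)*\eta'+(-1)^p\,\eta*(\Delta\eta').
$$
If $\lambda$, $\lambda'$ and $\lambda+\lambda'$ are non-resonant, then $*$ induces
the cup product
$$
H^p(\sfM,\scL_\lambda)\otimes H^q(\sfM,\scL_{\lambda'})\longrightarrow
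H^{p+q}(\sfM,\scL_\lambda\otimes\scL_{\lambda'}).
$$
\end{theorem}

By Remark \ref{rem:range}, the theorem applies to all rank one local systems, and
fewer than $n$ factors $T$ are needed in $\Delta$. For a real arrangement and a
real flag, the chamber complex of \cite{yos-lef,yos-ch} is the complex of the
groups $H^p(\sfM^p,\sfM^{p-1};\scL_\lambda)$, written in a basis of cells.
So in that case the hyperbolic sine formula and the Euler product describe the
same complex in two bases.

The periodicity of the hyperbolic sine is replaced by the following isomorphisms.

\begin{corollary}\label{cor:shift}
Let $\mu$ be obtained from $\lambda$ by adding $\mathrm{id}$ to $\lambda_i$, and
let $B_\mu$ be its operator $B$. Then
$$
C_i=\Bigl(1-\frac{B_\mu}{N+1}\Bigr)T_{\alpha_i}:
K^\bullet_\lambda\longrightarrow K^\bullet_\mu
$$
is a map of complexes. For a cocycle $\eta$, the forms $\iota(C_i\eta)$ and
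$\alpha_i\,\iota(\eta)$ are cohomologous. If $\lambda$ is non-resonant, then
$C_i$ is an isomorphism of complexes.
\end{corollary}

Starting from level $0$, a product of the maps $C_i$ therefore gives the natural
map from the Aomoto complex to the minimal complex, also for resonant weights.

Let $F=\{\alpha_1\cdots\alpha_n=1\}\subset\bC^{\ell+1}$ be the Milnor fiber, and
let $\zeta=e^{2\pi\ii/n}$. Let $H^p(F)_k$ be the $\zeta^k$-eigenspace of the
pullback by $x\mapsto\zeta x$ on $H^p(F,\bC)$. For an integer $k\ge0$, let
$(K_k^\bullet,\Delta_k)$ be our complex for the weights $(k/n,\dots,k/n)$, which
have level $k$.

\begin{corollary}\label{cor:milnor}
For $0\le k<n$, the map $\eta\mapsto\iota(\eta)|_F$ induces an isomorphism
$H^p(K_k,\Delta_k)\cong H^p(F)_k$. In particular,
$$
\dim H^p(F)_k=b_p(\sfM)-\rank\bigl(\Delta_k|_{\bar A^p}\bigr)
-\rank\bigl(\Delta_k|_{\bar A^{p-1}}\bigr).
$$
Let $0\le k,k'<n$. The product in $H^\bullet(F,\bC)$ of the classes of cocycles
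$\eta\in K_k$ and $\eta'\in K_{k'}$ is the class of $\eta*\eta'$ if $k+k'<n$.
Otherwise it is the class of $C^{-1}(\eta*\eta')$, where
$C=C_n\cdots C_1:K_{k+k'-n}\to K_{k+k'}$.
\end{corollary}

\subsection{Proof}\label{sec:proof}

Let $Z^p\subset Z$ be the preimage of $\scF^p$. Since $\scF^p$ is transversal to
all edges, the arrangement near a point of $\scF^p$ is the product of its section
by $\scF^p$ with a polydisc. Hence $Z^p$ is smooth, and $D^p=D\cap Z^p$ and
$D^p+Z^{p-1}$ have simple normal crossings in $Z^p$. Consider the complexes
$$
\scD_p=\bigl(\Omega^\bullet_{Z^p}(\log D^p)\otimes\scO(N)\otimes V,\ \nabla\bigr),
$$
and put $\scD_{-1}=0$. Restriction of forms gives exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\scR_p\longrightarrow\scD_p\longrightarrow\scD_{p-1}
\longrightarrow0 ,
\end{equation}
which define $\scR_p$. Elements of $S_N\otimes K^q$ give global sections of
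$\scD^q_p$. A global section $w$ of $\scD_p^p$ is closed and restricts to zero on
$Z^{p-1}$, for reasons of degree. So it has a class $[w]\in\bH^p(\scR_p)$.
The following statement is proved in \S\ref{sec:app}.

\begin{proposition}\label{prop:rel}
Let $\lambda$ be arbitrary weights of level $N$, and let $0\le p\le\ell$.
\begin{itemize}
\item[\rm(i)] $\bH^j(\scR_p)=0$ for $j\ne p$, and $\xi\mapsto[x_p^N\xi]$ is an
isomorphism $K^p\to\bH^p(\scR_p)$.
\item[\rm(ii)] $[h^N\xi]=[x_p^NE_h\xi]$ for all $\xi\in K^p$ and all linear forms
$h$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Give $K^\bullet$ the differential $-\Delta$, and let
$K^{\le p}=K^\bullet/K^{>p}$. By Theorem \ref{thm:iota}, $\iota$ maps the exact
sequence
$$
0\longrightarrow K^p[-p]\longrightarrow K^{\le p}\longrightarrow K^{\le p-1}
\longrightarrow0
$$
to the global sections of (\ref{eq:ses}). On the first term it is
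$\eta\mapsto x_p^N\eta$. By Proposition \ref{prop:rel}(i), the five lemma and
induction on $p$, it induces isomorphisms
$H^j(K^{\le p})\cong\bH^j(\scD_p)$. They are compatible with the connecting
homomorphisms.

Suppose now that $\lambda$ is non-resonant. The residues on $Z^p$ are among the
$-\lambda_X$, so Theorem \ref{thm:classic}(iii) gives
$\bH^j(\scD_p)\cong H^j(\sfM^p,\scL_\lambda)$. The case $p=\ell$ is the first
assertion. The five lemma applied to (\ref{eq:ses}) gives
$\bH^j(\scR_p)\cong H^j(\sfM^p,\sfM^{p-1};\scL_\lambda)$, and the second
assertion follows.

(b) For a global section $w$ of $\scD^p_\ell$, define $\Psi(w)\in K^p$ by
$$
[\,w|_{Z^p}\,]=[\,x_p^N\,\Psi(w)\,]\in\bH^p(\scR_p).
$$
Then $\Psi\iota=\mathrm{id}$. The powers $h^N$ span $S_N$, so
Proposition \ref{prop:rel}(ii) shows that $\Psi=\Phi$ on $S_N\otimes K^p$.

By construction, $w$ and $\iota\Psi(w)$ have the same class in $\bH^p(\scD_p)$.
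For $p<\ell$, the connecting homomorphism
$\bH^p(\scD_p)\to\bH^{p+1}(\scR_{p+1})$ sends the class of $w$ to the class of
$\nabla w$. Therefore
\begin{equation}\label{eq:chain}
\Psi(\nabla w)=\Psi\bigl(\nabla\iota\Psi(w)\bigr)=-\Delta\Psi(w).
\end{equation}
Apply this to $w=\iota(\eta)\wedge\iota(\eta')$. The Leibniz rule for $\nabla$ and
Theorem \ref{thm:iota} give the Leibniz rule for $*$.

If $w$ is closed, then so is $\iota\Psi(w)$, by (\ref{eq:chain}). The restriction
$\bH^p(\scD_\ell)\to\bH^p(\scD_p)$ is injective, because $\bH^p(\scR_j)=0$ for
$j>p$. Hence
\begin{equation}\label{eq:same}
\text{a closed form $w$ is cohomologous to $\iota\Psi(w)$.}
\end{equation}
For cocycles $\eta$ and $\eta'$, it follows that $\iota(\eta*\eta')$ is
cohomologous to $\iota(\eta)\wedge\iota(\eta')$. The latter form represents the
cup product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
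Multiplication by $\alpha_i$ intertwines the connections of $\lambda$ and $\mu$.
So $\eta\mapsto\Phi(\alpha_i\,\iota(\eta))$ is a map of complexes, by
(\ref{eq:chain}). We compute it on $K^p$ using (\ref{eq:phi}) at level $N+1$.
On $A^p$ we have $T_{x_p}=1$, and $T_{x_j}=0$ for $j>p$. So only the term
$\alpha_ix_p^N\otimes\eta$ contributes. Since $B_\mu\eta=0$ and
$(1-B_\mu/(N+1))B_\mu=0$, every summand in (\ref{eq:phi}) equals $C_i\eta$.
This proves the first assertion, and (\ref{eq:same}) gives the second.

If $\lambda$ is non-resonant, so is $\mu$. By Theorem \ref{thm:main}(a) and the
definition of $\Psi$, the map $C_i$ is then the map on
$H^p(\sfM^p,\sfM^{p-1})$ induced by the isomorphism
$\alpha_i:\scL_\lambda\to\scL_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:milnor}]
The map $F\to\sfM$ is a cyclic covering of degree $n$ between Stein manifolds.
Restriction to $F$ identifies the sections of $\Omega^\bullet_\sfM(k)$ with the
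$\zeta^k$-eigenspace of the holomorphic forms on $F$. It carries $\nabla$ to $d$,
since $\omega=\frac kn\,d\log(\alpha_1\cdots\alpha_n)$ vanishes on $F$. All
weights involved are nonnegative, hence non-resonant. Now apply
Theorem \ref{thm:main}. For the last assertion use Corollary \ref{cor:shift} and
the equation $\alpha_1\cdots\alpha_n=1$ on $F$.
\end{proof}

\section{Appendix: Logarithmic complex relative to a generic hyperplane}
\label{sec:app}

We prove Proposition \ref{prop:rel}. For $p=0$ the space $Z^0$ is a point, $B=0$
on $A^0\otimes V$, and both statements are clear. Assume $p\ge1$.

If $N=0$, statement (ii) is trivial. By Theorem \ref{thm:classic}(ii) and
Lemma \ref{lem:basic}(ii), the complex $(K^{\le q},-\omega)$ computes
$\bH^\bullet(\scD_q)$ for every $q$. So (i) follows from (\ref{eq:ses}) and the
five lemma.

From now on let $N\ge1$, and put $G=Z^{p-1}\subset Z^p$. We have
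$$
\scR_p=\Omega^\bullet_{Z^p}(\log(D^p+G))(-G)\otimes\scO(N)\otimes V .
$$
For $k\ge0$, consider the complex
$$
\scM_k=\Omega^\bullet_{Z^p}(\log(D^p+G))(kG)\otimes V
$$
with differential $d-\sum\lambda_i\,d\log(\alpha_i/x_p)$. The divisor of $x_p$ on
$Z^p$ is $G$. So division by $x_p^N$ identifies $\scR_p$ with $\scM_{N-1}$.
We write global sections of $\scM_k$ as forms on the affine chart $x_p=1$ of
$\scF^p$. There the differential is $d-\omega$.

\begin{lemma}\label{lem:pole}
The inclusion $\scM_0\subset\scM_{N-1}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Near a point of $G$, choose coordinates in which $G=\{g=0\}$ and the components
of $D^p$ are other coordinate hyperplanes. The residue of the connection along
$G$ is the scalar $N$. Contraction with $g\,\partial/\partial g$ preserves each
$\scM_k$. By Cartan's formula, its anticommutator with the differential acts on
$\scM_k/\scM_{k-1}$ as the scalar $N-k$. So this quotient is acyclic for
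$1\le k\le N-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rel} for $N\ge1$]
(i) The pair $(Z^p,D^p+G)$ compactifies the complement of the arrangement induced
on the chart. By Theorem \ref{thm:classic}(ii) and Lemma \ref{lem:basic}(ii),
$\bH^\bullet(\scM_0)$ is the cohomology of
$$
0\longrightarrow A^0\otimes V\stackrel{-\omega}{\longrightarrow}A^1\otimes V
\longrightarrow\cdots\stackrel{-\omega}{\longrightarrow}A^p\otimes V
\longrightarrow0 .
$$
Since $\partial\omega+\omega\partial=N\ne0$, this complex is exact in degrees
less than $p$. In degree $p$ its cohomology is
$(A^p\otimes V)/\omega(A^{p-1}\otimes V)$, which the projection $1-B/N$
identifies with $K^p$. Together with Lemma \ref{lem:pole}, this proves (i).

(ii) On the chart, $h$ is an affine function with at most a simple pole along
$G$. For $X\in L^p$, the linear form $h-h(v_X)x_p$ vanishes on the intersection
of $X$ with the cone over $\scF^p$. Lemma \ref{lem:basic}(i), applied on that
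cone, gives the following identity on the chart:
\begin{equation}\label{eq:vertex}
dh\wedge\partial\xi=h\,\xi-T_h\xi\qquad(\xi\in A^p\otimes V).
\end{equation}
For $1\le k\le N-1$, the form $h^k\partial\xi$ is a global section of
$\scM_{N-1}$. By (\ref{eq:vertex}), its differential is
$$
k\,h^{k-1}dh\wedge\partial\xi-h^kB\xi
=k\Bigl(h^k\Bigl(1-\frac Bk\Bigr)\xi-h^{k-1}T_h\xi\Bigr).
$$
Replace $\xi$ by $(1-B/(N-k))\xi$ and use (\ref{eq:inverse}). Writing $\equiv$
for equality in $\bH^p(\scM_{N-1})$, we obtain
\begin{equation}\label{eq:lower}
h^k\xi\equiv h^{k-1}\,T_h\Bigl(1-\frac B{N-k}\Bigr)\xi
\qquad(\xi\in A^p\otimes V,\ 1\le k\le N-1).
\end{equation}
Now let $\xi\in K^p$. Then $\partial\xi=0$, so (\ref{eq:vertex}) gives
$h^N\xi=h^{N-1}T_h\xi$. Applying (\ref{eq:lower}) for $k=N-1,\dots,1$ in turn
yields
$$
h^N\xi\equiv T_h\Bigl(1-\frac B{N-1}\Bigr)T_h\cdots\Bigl(1-\frac B1\Bigr)T_h\xi .
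$$
The right-hand side lies in $A^p\otimes V$. By the proof of (i), its class is
unchanged by the projection $1-B/N$. Hence $h^N\xi\equiv E_h\xi$.
\end{proof}

\end{document}
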